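# A Short Proof of Fourier Inversion on Quantum Euclidean Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier constructed a Fourier transform on quantum Euclidean space and showed that its inverse is given by Bochner's relations with Jackson's second $q$-Bessel function. We give a shorter proof of this theorem, in every dimension and on the same function spaces, without orthogonal polynomials or representation theory. The spaces are spanned by spherical harmonics times dilated $q$-Gaussians, and each transform sends such a product to a multiple of another one. The inversion of the $q$-Hankel transforms, the rules for partial derivatives and the Parseval theorem are also recovered.

*Key words:* quantum Euclidean space; Fourier transform; $q$-Hankel transform; Bochner's relations

*Mathematics Subject Classification:* 17B37; 81R60; 33D50

## 1 Introduction

Quantum mechanics on a space with non-commuting coordinates requires a way to pass between positions and momenta. An algebraic Fourier theory for such spaces was set up by Kempf and Majid in [7]. Quantum Euclidean space $\mathbb R^m_q$ is a natural place to make this theory explicit, since it carries a differential calculus [9], an invariant integral [4, 12] and an exponential [10]. In one dimension, Koornwinder obtained an analytic transform pair from the discrete $q$-Hermite polynomials, see [8, Section 8].

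In [2] Coulembier treated all dimensions. His first transform integrates a polynomial times a $q$-Gaussian against the exponential. His second transform is defined by Bochner's relations, using a $q$-Hankel transform. The main theorem of [2], stated in its Section 5, is that the two are mutually inverse. The radial half of the proof uses two families of $q$-Laguerre polynomials, an orthogonality relation and a generating function for each family, and an expansion of monomials in one of them. The spherical half is an induction which keeps track of the operators in the braided Leibniz rule. We know of no other proof for general $m$.

Here each half is replaced by one observation. First, the dilates of a $q$-Gaussian already span all its polynomial multiples. It therefore suffices to transform a Gaussian, and its moments turn the Bessel series directly into an exponential series. Second, variables and derivatives can be interchanged freely once they are contracted with a $q$-symmetric trace-free tensor. The spherical computation then becomes the iteration of one commutation relation. Apart from the standard relations of the calculus, the proof of inversion needs only Euler's two expansions of the $q$-exponentials. We take definitions from [2], but no results.

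Several ingredients have earlier sources. Trace-free tensors describe the harmonics on $\mathbb R^m_q$ in [1, 4], and in [1] they are combined with $q$-exponentials of different arguments to build oscillator wave functions. The Gaussian moments are the known integral representations of the $q$-Gamma function, see [3, 8]. Formulas (3.5) and (5.1) below are $q$-analogues of Weber's integral and Hecke's identity, and occur in [2] as the lowest case of its Laguerre formulas. Lemma 3 is a transposed form of Hobson's formula, and its application to the exponential also occurs in [2]. In the Dunkl setting, Hobson's formula is used to prove the Bochner–Hecke identity in [11]. The contribution of this paper is the shorter argument.

Section 2 fixes the notation. The radial half of the proof is in Section 3 and the spherical half in Section 4. They are combined in Section 5.1. The remaining sections derive the other main properties of the transforms from the same formulas.

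## 2 Preliminaries

### 2.1 $q$-calculus

Fix $0<q<1$ and an integer $m\ge1$, and put
$$p=q^2,\qquad \mu=1+q^{2-m},\qquad [s]=\frac{1-p^s}{1-p},\qquad [n]!=[1]\cdots[n].$$
We write $(z;p)_n=\prod_{0\le j<n}(1-p^jz)$. The function $\Gamma_p(s)=(1-p)^{1-s}(p;p)_\infty/(p^s;p)_\infty$ satisfies $\Gamma_p(s+1)=[s]\Gamma_p(s)$. Euler's expansions [5, Section 1.3] are
$$e_p(z)=\frac1{((1-p)z;p)_\infty}=\sum_{n\ge0}\frac{z^n}{[n]!},\qquad E_p(z)=(-(1-p)z;p)_\infty=\sum_{n\ge0}\frac{p^{n(n-1)/2}z^n}{[n]!},\tag{2.1}$$
where the first series requires $|z|<1/(1-p)$. For $\gamma>0$ the Jackson integral is
$$\int_0^{\gamma\cdot\infty}f(r)\,d_qr=(1-q)\sum_{r\in\gamma q^{\mathbb Z}}rf(r).$$

For $\nu>-1$ the two $q$-Bessel functions are normalized as in [2]:
$$J^{(1)}_\nu(z)=\sum_{n\ge0}\frac{(-1)^n}{[n]!\,\Gamma_p(n+\nu+1)}\Big(\frac z{1+q}\Big)^{2n+\nu},\qquad J^{(2)}_\nu(z)=\sum_{n\ge0}\frac{(-1)^nq^{\nu^2}p^{n(n+\nu)}}{[n]!\,\Gamma_p(n+\nu+1)}\Big(\frac z{1+q}\Big)^{2n+\nu}.$$
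The first series converges for $|z|<1/(1-q)$. Beyond this disc it is understood through the analytic continuation of $z^{-\nu}J^{(1)}_\nu(z)$ to the strip $|\operatorname{Im}z|<1/(1-q)$, see [5, Exercise 1.24].

### 2.2 Differential calculus and the exponential on $\mathbb R^m_q$

The following relations are standard, see [9, Sections 2 and 3]. Repeated indices are summed. The braid matrix of $O_q(m)$ is real and symmetric, with decomposition into orthogonal projections
$$\hat R=qP_S-q^{-1}P_A+q^{1-m}P_0,\qquad P_S+P_A+P_0=1.$$
In terms of the metric $C$ one has $(P_0)^{ij}_{kl}=C^{ij}C_{kl}/(\mu[m/2])$ and $C_{ij}C^{ij}=\mu[m/2]$.

The graded algebra $\mathcal P=\bigoplus_n\mathcal P_n$ of polynomials has generators $x^1,\dots,x^m$ and relations $(P_A)^{ij}_{kl}x^kx^l=0$. The element $\mathbf x^2=C_{ij}x^ix^j$ is central. We write $Q(0)$ for the constant term of $Q\in\mathcal P$. The derivatives act on $\mathcal P$ by $\partial^i1=0$ and
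$$\partial^ix^j=C^{ij}+q(\hat R^{-1})^{ij}_{kl}x^k\partial^l.\tag{2.2}$$
The Laplace operator $\Delta=C_{ij}\partial^i\partial^j$ commutes with the derivatives, and
$$\Delta x^j=\mu\partial^j+px^j\Delta,\qquad \partial^j\mathbf x^2=\mu x^j+p\,\mathbf x^2\partial^j.\tag{2.3}$$
Iterating the first relation gives
$$\Delta^nx^j=\mu[n]\Delta^{n-1}\partial^j+p^nx^j\Delta^n.\tag{2.4}$$
The spherical harmonics of degree $k$ form the space $\mathcal S_k=\mathcal P_k\cap\ker\Delta$.

Let $\mathbf y$ be a second copy of the coordinates. The exponential of [7, 10] is the formal series $\exp(\mathbf x|\mathbf y)$, with terms in $\mathcal P_n(\mathbf x)\otimes\mathcal P_n(\mathbf y)$ and constant term $1$, which satisfies
$$\partial_x^j\exp(\mathbf x|\mathbf y)=\exp(\mathbf x|\mathbf y)\,y^j.\tag{2.5}$$
All operations in $\mathbf x$ act on the left tensor factor, separately in each degree in $\mathbf y$. The braiding between $\mathbf x$ and $\mathbf y$ is never needed.

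## 3 The $q$-Hankel transforms of Gaussians

Let $u$ stand for the squared radius. For $a,b>0$ the two Gaussians are
$$G_a(u)=e_p(-pau/\mu),\qquad \overline G_b(u)=E_p(-bu/\mu).$$
The products in (2.1) give
$$G_{pa}=\Big(1+\frac{(1-p)pa}{\mu}u\Big)G_a,\qquad \overline G_{b/p}=\Big(1-\frac{(1-p)b}{p\mu}u\Big)\overline G_b.\tag{3.1}$$

**Lemma 1.** *The space $\mathbb C[u]G_a$ is spanned by the $G_{p^ja}$ with $j\ge0$. The space $\mathbb C[u]\overline G_b$ is spanned by the $\overline G_{p^{-j}b}$ with $j\ge0$.*

*Proof.* By (3.1), both $G_{p^ja}/G_a$ and $\overline G_{p^{-j}b}/\overline G_b$ are polynomials of degree exactly $j$. ∎

For $\alpha,\beta>0$, the nested unions
$$\mathcal R_{[\alpha]}=\bigcup_{a\in\alpha p^{\mathbb Z}}\mathbb C[u]G_a,\qquad \overline{\mathcal R}_{[\beta]}=\bigcup_{b\in\beta p^{\mathbb Z}}\mathbb C[u]\overline G_b$$
are therefore spanned by Gaussians alone. On $\mathcal R_{[\alpha]}$ we integrate with an arbitrary $\gamma>0$. On $\overline{\mathcal R}_{[\beta]}$ we integrate with
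$$\lambda=\sqrt{\frac{\mu}{(1-p)\beta}}.$$
For $s>0$ define the normalized moments
$$M_\gamma\psi(s)=\frac{1+q}{\mu^s\Gamma_p(s)}\int_0^{\gamma\cdot\infty}r^{2s-1}\psi(r^2)\,d_qr=\frac{1-p}{\Gamma_p(s)}\sum_{u\in\gamma^2p^{\mathbb Z}}\Big(\frac u\mu\Big)^s\psi(u).\tag{3.2}$$
For $\psi=G_a$ the sum is finite and positive, because $G_a$ is positive on $[0,\infty)$ and decreases faster than any power. Put $c(s)=\alpha^sp^{s(s+1)/2}M_\gamma G_\alpha(s)$.

**Lemma 2.** *We have $c(s+1)=c(s)$. For $a\in\alpha p^{\mathbb Z}$ and $b\in\beta p^{\mathbb Z}$,*
$$M_\lambda\overline G_b(s)=(p/b)^s,\qquad M_\gamma G_a(s)=c(s)\,a^{-s}p^{-s(s+1)/2}.$$

*Proof.* On the lattice $\lambda^2p^{\mathbb Z}$ we have $(1-p)bu/\mu=p^{j+1}$ with $j\in\mathbb Z$. The value $\overline G_b(u)=(p^{j+1};p)_\infty$ is zero for $j<0$ and equals $(p;p)_\infty/(p;p)_j$ for $j\ge0$. Hence, by (2.1),
$$M_\lambda\overline G_b(s)=\Big(\frac pb\Big)^s\frac{(1-p)^{1-s}(p;p)_\infty}{\Gamma_p(s)}\sum_{j\ge0}\frac{p^{js}}{(p;p)_j}=\Big(\frac pb\Big)^s.$$

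Shifting the summation in (3.2) gives $M_\gamma G_{pa}(s)=p^{-s}M_\gamma G_a(s)$, which proves the second formula. By (3.1) we also have
$$M_\gamma G_{pa}(s)=M_\gamma G_a(s)+pa(1-p^s)M_\gamma G_a(s+1).$$
Comparing the two expressions yields $M_\gamma G_a(s+1)=M_\gamma G_a(s)/(p^{s+1}a)$, that is, $c(s+1)=c(s)$. ∎

**Definition 1** ([2, Section 3]). For $\nu>-1$ the $q$-Hankel transforms on $\overline{\mathcal R}_{[\beta]}$ and $\mathcal R_{[\alpha]}$ are, respectively,
$$\overline{\mathcal H}_\nu\psi(t^2)=\frac{1+q}\mu\int_0^{\lambda\cdot\infty}\frac{J^{(1)}_\nu\big(\frac{1+q}\mu rt\big)}{(rt)^\nu}\,r^{2\nu+1}\psi(r^2)\,d_qr,$$
$$\mathcal H_\nu\psi(t^2)=\frac{1+q}\mu\int_0^{\gamma\cdot\infty}\frac{J^{(2)}_\nu\big(q\frac{1+q}\mu rt\big)}{(rt)^\nu}\,r^{2\nu+1}\psi(r^2)\,d_qr.$$

The zeros found in Lemma 2 show that the first integrand has bounded support on the lattice. On $\mathbb C[u]\overline G_\beta$ the integral is the finite Jackson integral $\int_0^\lambda$ used in [2].

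Put $s=\nu+1$. Integrating the Bessel series term by term gives
$$\overline{\mathcal H}_\nu\psi(v)=\sum_{n\ge0}\frac{(-v/\mu)^n}{[n]!}\,M_\lambda\psi(s+n),\tag{3.3}$$
$$\mathcal H_\nu\psi(v)=\sum_{n\ge0}p^{s(s-1)/2+n(n+s)}\,\frac{(-v/\mu)^n}{[n]!}\,M_\gamma\psi(s+n).\tag{3.4}$$
The interchange is justified in the next proof, for small $v$ in (3.3) and for all $v$ in (3.4).

**Theorem 1.** *Let $s=\nu+1>0$, $a\in\alpha p^{\mathbb Z}$ and $b\in\beta p^{\mathbb Z}$. Then*
$$\overline{\mathcal H}_\nu\overline G_b=(p/b)^s\,G_{1/b},\qquad \mathcal H_\nu G_a=c(s)\,(pa)^{-s}\,\overline G_{1/a}.\tag{3.5}$$
*For $\beta=1/\alpha$, the maps $c(s)^{-1}\mathcal H_\nu$ and $\overline{\mathcal H}_\nu$ are mutually inverse bijections between $\mathbb C[u]G_a$ and $\mathbb C[u]\overline G_{1/a}$.*

*Proof.* Insert Lemma 2. The series (3.3) becomes $(p/b)^se_p(-pv/(\mu b))$. In (3.4) the total exponent of $p$ is
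$$\tfrac12s(s-1)+n(n+s)-\tfrac12(n+s)(n+s+1)=\tfrac12n(n-1)-s,$$
so that series becomes $c(s)(pa)^{-s}E_p(-v/(\mu a))$.

The Gaussians are non-negative on their lattices. The same computation with $|v|$ in place of $-v$ therefore proves absolute convergence of the double sums, for small $v$ in the first case and all $v$ in the second. This justifies (3.3) and (3.4) for Gaussians, and by Lemma 1 in general. The first integral has bounded support, so it is real analytic in $t$, and the first identity extends to all real $t$.

The last statement follows from (3.5) and Lemma 1. ∎

## 4 Spherical harmonics and the Fourier transform on $\mathbb R^m_q$

### 4.1 Trace-free tensors

Let $T_k$ be the space of tensors $\tau=(\tau_{i_1\dots i_k})$ which are fixed by $P_S$ in every pair of adjacent indices. For $k\le1$ there is no condition. Put $\tau(\mathbf x)=\tau_{i_1\dots i_k}x^{i_1}\cdots x^{i_k}$, and define $\tau(\partial)$ in the same way.

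**Lemma 3.** *Let $\tau\in T_k$. Then $\tau(\mathbf x)\in\mathcal S_k$. For every $Q\in\mathcal P$ and $n\ge k$,*
$$\big(\Delta^n\tau(\mathbf x)Q\big)(0)=\mu^k\frac{[n]!}{[n-k]!}\big(\Delta^{n-k}\tau(\partial)Q\big)(0).\tag{4.1}$$
*For $n<k$ the left-hand side is zero.*

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. In each pair of adjacent indices, $\tau$ is annihilated by $C^{ij}$ and fixed by $q\hat R^{-1}$. Thus (2.2) gives
$$\tau_{\dots ij\dots}\,\partial^ix^j=\tau_{\dots ij\dots}\,x^i\partial^j.$$
Consequently, if a word of $h$ variables and $k-h$ derivatives is contracted with $\tau$, the result does not depend on where the derivatives stand. Call this operator $W_h$, so that $W_k=\tau(\mathbf x)$ and $W_0=\tau(\partial)$.

By (2.3), $\Delta W_k=\mu[k]W_{k-1}+p^kW_k\Delta$. Both terms annihilate $1$, so $\tau(\mathbf x)$ is harmonic.

For $h,n\ge1$, write $W_h$ with a variable in front and apply (2.4). The term which still begins with a variable contributes no constant term, so
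$$(\Delta^nW_hQ)(0)=\mu[n]\,(\Delta^{n-1}W_{h-1}Q)(0).$$
Iteration gives (4.1). If $n<k$, it ends at $(W_{k-n}Q)(0)=0$. ∎

The next lemma is the known Fischer decomposition, see [4, 6]. We include a proof to keep the argument self-contained.

**Lemma 4.** *We have $\mathcal S_k=\{\tau(\mathbf x):\tau\in T_k\}$ and $\mathcal P=\bigoplus_{k,l\ge0}\mathbf x^{2l}\mathcal S_k$. For $S\in\mathcal S_k$ and $l\ge1$,*
$$\Delta(\mathbf x^{2l}S)=\mu^2[l]\,[l+k+\tfrac m2-1]\,\mathbf x^{2l-2}S.\tag{4.2}$$

*Proof.* The space $T_k$ is the common kernel of the orthogonal projections $P_A$ and $P_0$ acting on adjacent indices. Its orthogonal complement is therefore the sum of their images. A tensor in the image of a $P_A$ gives the zero polynomial, and one in the image of a $P_0$ gives a multiple of $\mathbf x^2$. By induction on the degree, the elements $\mathbf x^{2l}\tau(\mathbf x)$ span $\mathcal P$.

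Put $K=\Delta\mathbf x^2-p\,\mathbf x^2\Delta$. Relations (2.3) give $Kx^j=\mu^2x^j+px^jK$ and $K1=\mu^2[m/2]$. Hence $K$ acts on $\mathcal P_n$ as $\mu^2[n+m/2]$. Formula (4.2) follows by induction on $l$, using
$$[l+1][l+s]=p[l][l+s-1]+[2l+s],\qquad s=k+\tfrac m2.$$

The coefficient in (4.2) is non-zero. If a homogeneous sum $\sum_{l\le L}\mathbf x^{2l}S^{(l)}$ with harmonic $S^{(l)}$ vanishes, applying $\Delta^L$ gives $S^{(L)}=0$. So the sum of the $\mathbf x^{2l}\mathcal S_k$ is direct. Together with the first paragraph and Lemma 3, this shows that the $\tau(\mathbf x)$ exhaust $\mathcal S_k$. ∎

### 4.2 Integration and Bochner's relations

Radial functions are identified with their Taylor series in $\mathbf x^2$. The function spaces of [2] are
$$\mathcal V_{[\alpha]}=\bigcup_{a\in\alpha p^{\mathbb Z}}\mathcal P\,G_a(\mathbf x^2),\qquad \overline{\mathcal V}_{[\beta]}=\bigcup_{b\in\beta p^{\mathbb Z}}\mathcal P\,\overline G_b(\mathbf x^2).$$
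By Lemma 4 they are $\bigoplus_k\mathcal S_k\otimes\mathcal R_{[\alpha]}$ and $\bigoplus_k\mathcal S_k\otimes\overline{\mathcal R}_{[\beta]}$.

The integral over the quantum sphere [12], in the normalization of [2], is
$$\int_{\mathbb S_q^{m-1}}Q=\sum_{n\ge0}\frac{2\,\Gamma_p(\frac12)^m}{\mu^{2n}[n]!\,\Gamma_p(n+\frac m2)}(\Delta^nQ)(0).$$
For $Q\in\mathcal P_d$ and $\psi\in\overline{\mathcal R}_{[\beta]}$ one sets
$$\int_{\lambda\cdot\mathbb R^m_q}Q\,\psi(\mathbf x^2)=\int_0^{\lambda\cdot\infty}r^{m+d-1}\psi(r^2)\,d_qr\int_{\mathbb S_q^{m-1}}Q.$$
This is well defined, since Lemma 4 shows that $Q$ and $\mathbf x^2Q$ have the same spherical integral. Put $N=(1+q)/\big(2\mu^{m/2}\Gamma_p(\tfrac12)^m\big)$. Only the part of $Q$ of degree $2n$ contributes to $(\Delta^nQ)(0)$, so (3.2) gives, for all $Q\in\mathcal P$,
$$N\int_{\lambda\cdot\mathbb R^m_q}Q\,\psi(\mathbf x^2)=\sum_{n\ge0}\frac{M_\lambda\psi(n+\frac m2)}{\mu^n[n]!}(\Delta^nQ)(0).\tag{4.3}$$

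**Definition 2** ([2, Section 4.2]). The first Fourier transform of $f\in\overline{\mathcal V}_{[\beta]}$ is
$$\overline{\mathcal F}^\pm[f](\mathbf y)=N\int_{\lambda\cdot\mathbb R^m_q}f(\mathbf x)\exp(\pm\mathrm i\mathbf x|\mathbf y).$$

**Theorem 2** (Bochner's relations). *For $S\in\mathcal S_k$ and $\psi\in\overline{\mathcal R}_{[\beta]}$,*
$$\overline{\mathcal F}^\pm[S\psi](\mathbf y)=(\pm\mathrm i)^kS(\mathbf y)\,\overline{\mathcal H}_{k+m/2-1}\psi(\mathbf y^2).$$

*Proof.* Write $S=\tau(\mathbf x)$ with $\tau\in T_k$. By (4.1) and (2.5),
$$\big(\Delta_x^{k+l}S(\mathbf x)\exp(\pm\mathrm i\mathbf x|\mathbf y)\big)\big|_{\mathbf x=0}=\mu^k\frac{[k+l]!}{[l]!}(\pm\mathrm i)^k(-\mathbf y^2)^lS(\mathbf y),$$
and lower powers of $\Delta_x$ give zero. Substitution in (4.3) yields
$$\overline{\mathcal F}^\pm[S\psi](\mathbf y)=(\pm\mathrm i)^kS(\mathbf y)\sum_{l\ge0}\frac{(-\mathbf y^2/\mu)^l}{[l]!}\,M_\lambda\psi\big(k+\tfrac m2+l\big).$$
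The sum is (3.3). ∎

## 5 Properties of the Fourier transforms

### 5.1 The inversion theorem

**Definition 3** ([2, Section 5]). The second Fourier transform on $\mathcal V_{[\alpha]}$ is the linear map given, for $S\in\mathcal S_k$ and $\psi\in\mathcal R_{[\alpha]}$, by
$$\mathcal F^\pm[S\psi](\mathbf x)=\frac{(\pm\mathrm i)^k}{c(m/2)}\,S(\mathbf x)\,\mathcal H_{k+m/2-1}\psi(\mathbf x^2).$$

**Remark 1.** Substituting $w=p\alpha u/\mu$ in (3.2) shows that $c(s)$ is the constant $d(\gamma\sqrt{\alpha/\mu},s-1)$ of [2]. The printed definitions in [2] contain misprints. The first omits the factor $\mu$ in $\lambda^2$, and the second has $E_{q^2}$ for $e_{q^2}$ in the domain and in the normalizing integral. Definitions 2 and 3 agree with the formulas used in the proofs there.

**Theorem 3** (Inversion). *Let $\alpha,\gamma>0$ and $\beta=1/\alpha$. For $S\in\mathcal S_k$ and $a\in\alpha p^{\mathbb Z}$,*
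$$\mathcal F^\pm[SG_a]=(\pm\mathrm i)^k(pa)^{-k-m/2}\,S\,\overline G_{1/a},\qquad \overline{\mathcal F}^\pm[S\,\overline G_{1/a}]=(\pm\mathrm i)^k(pa)^{k+m/2}\,SG_a.\tag{5.1}$$
*The transform $\mathcal F^\pm$ is independent of $\gamma$ and maps $\mathcal V_{[\alpha]}$ to $\overline{\mathcal V}_{[\beta]}$. The transform $\overline{\mathcal F}^\pm$ maps $\overline{\mathcal V}_{[\beta]}$ to $\mathcal V_{[\alpha]}$, and*
$$\overline{\mathcal F}^\mp\circ\mathcal F^\pm=\mathrm{id}_{\mathcal V_{[\alpha]}},\qquad \mathcal F^\mp\circ\overline{\mathcal F}^\pm=\mathrm{id}_{\overline{\mathcal V}_{[\beta]}}.$$

*Proof.* Insert (3.5) with $s=k+m/2$ in Definition 3 and Theorem 2. Since $c(k+m/2)=c(m/2)$, this gives (5.1). By Lemmas 1 and 4, the functions $SG_a$ span $\mathcal V_{[\alpha]}$ and the functions $S\,\overline G_{1/a}$ span $\overline{\mathcal V}_{[\beta]}$. The other assertions are read off from (5.1). ∎

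### 5.2 Partial derivatives and multiplication with variables

Let $\Lambda^\theta$ act on $\mathcal P_n$ as $p^{\theta n}$. The second calculus $\overline\partial{}^j$ is obtained by replacing $q,\hat R$ with $q^{-1},\hat R^{-1}$. By [9, (3.8)] it satisfies $\overline\partial{}^j=\mu^{-1}\Lambda^{-1}(\Delta x^j-x^j\Delta)$, so $\overline\partial{}^jS=p^{1-k}\partial^jS$ for $S\in\mathcal S_k$. The second relation in (2.3), and its counterpart $\overline\partial{}^j\mathbf x^2=q^{m-2}\mu x^j+p^{-1}\mathbf x^2\overline\partial{}^j$, now give
$$\partial^j(SG_a)=G_{pa}\,\partial^jS-pa\,x^jSG_a,\qquad \overline\partial{}^j(S\,\overline G_b)=p^{1-k}\,\overline G_{b/p}\,\partial^jS-q^{m-2}b\,x^jS\,\overline G_b.\tag{5.2}$$

**Corollary 1.** *On $\overline{\mathcal V}_{[\beta]}$ and $\mathcal V_{[\alpha]}$, respectively,*
$$\overline{\mathcal F}^\pm x^j=\mp\mathrm i\,\partial_y^j\,\overline{\mathcal F}^\pm,\qquad \overline{\mathcal F}^\pm\,\overline\partial{}_x^j=\mp\mathrm i\,q^my^j\,\overline{\mathcal F}^\pm,$$
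$$\mathcal F^\pm\partial_y^j=\mp\mathrm i\,x^j\mathcal F^\pm,\qquad \mathcal F^\pm y^j=\mp\mathrm i\,q^{-m}\,\overline\partial{}_x^j\,\mathcal F^\pm.$$

*Proof.* By Theorem 3 the second line follows from the first. It suffices to check the first on $f=S\,\overline G_b$ with $S\in\mathcal S_k$. Put $a=1/b$ and $s=k+m/2$.

Let $S_-=\partial^jS/(\mu[s-1])$, or $S_-=0$ if $k=0$. Then $S_-$ is harmonic, and so is $S_+=x^jS-\mathbf x^2S_-$, by (2.3) and (4.2). By (3.1),
$$x^jf=S_+\overline G_b+\frac{pa\mu}{1-p}\,S_-\big(\overline G_b-\overline G_{b/p}\big).$$
Applying (5.1), and then (3.1) and (5.2), we obtain
$$\begin{aligned}\overline{\mathcal F}^\pm[x^jf]&=(\pm\mathrm i)^{k-1}(pa)^s\Big(-pa\,S_+G_a+\frac\mu{1-p}S_-\big(G_a-p^{s-1}G_{pa}\big)\Big)\\&=(\pm\mathrm i)^{k-1}(pa)^s\big(G_{pa}\,\partial^jS-pa\,y^jSG_a\big)=(\pm\mathrm i)^{k-1}(pa)^s\,\partial^j(SG_a).\end{aligned}$$
This is the first relation. Combining it with (5.1) and (5.2) gives
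$$\overline{\mathcal F}^\pm[\overline\partial{}^jf]=(\pm\mathrm i)^{k-1}q^m(pa)^{s-1}\big(G_{pa}\,\partial^jS-\partial^j(SG_a)\big)=(\pm\mathrm i)^{k-1}q^m(pa)^s\,y^jSG_a,$$
which is the second. ∎

## 6 The Parseval theorem for the harmonic oscillator

The extension to a Hilbert space follows [2, Section 7] and rests on Fiore's construction [4], which we recall. Put $\alpha=q^{-m/2-2}$. With positive normalizing constants $\kappa_n$, the raising operators are
$$A_n^j=\kappa_n\big(x^j-q^{2-n-m/2}\partial^j\big)\Lambda^{-1/4},\qquad \overline A{}_n^j=q^{2-n}\kappa_n\big(x^j-q^{n-2-m/2}\,\overline\partial{}^j\big)\Lambda^{1/4}.$$
The Hilbert space is the completion of an orthogonal sum $\bigoplus_n\mathbb V_n$ of energy levels. Each level is spanned by vectors $\Psi_n^{i_n\dots i_1}$ and has two injective linear realizations,
$$\Pi\Psi_n^{i_n\dots i_1}=A_n^{i_n}\cdots A_1^{i_1}G_\alpha,\qquad \overline\Pi\Psi_n^{i_n\dots i_1}=\overline A{}_n^{i_n}\cdots\overline A{}_1^{i_1}\overline G_{1/\alpha}.$$
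Since $\Pi\mathbb V_n\subset\mathcal V_{[q^{-n}\alpha]}$, the transform $\mathcal F^\pm$ is defined on each level.

**Corollary 2.** *The map $\mathbb F^\pm=q^{-m^2/4}\,\overline\Pi{}^{-1}\mathcal F^\pm\Pi$ acts on $\mathbb V_n$ as $(\pm\mathrm i)^n$. It extends to a unitary operator on the Hilbert space, with inverse $\mathbb F^\mp$.*

*Proof.* Formula (5.1) gives $\mathcal F^\pm G_\alpha=q^{m^2/4}\,\overline G_{1/\alpha}$. Applied to $\Lambda^{-1/4}(SG_a)=q^{-k/2}SG_{a/q}$, it also gives $\mathcal F^\pm\Lambda^{-1/4}=q^{m/2}\Lambda^{1/4}\mathcal F^\pm$. Corollary 1 then yields $\mathcal F^\pm A_n^j=\pm\mathrm i\,\overline A{}_n^j\mathcal F^\pm$, and the first claim follows by induction on $n$. The second follows because the levels are orthogonal. ∎
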